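\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\id}{{\rm id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Diff}{{\rm Diff}\,(\mathbb{C}^n,0)}
\newcommand{\Diffone}{{\rm Diff}_1(\mathbb{C}^n,0)}
\newcommand{\Difftwo}{{\rm Diff}\,(\mathbb{C}^2,0)}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title[Discrete orbits and closed forms]{Discrete orbits, closed forms and
solvability in $\Diff$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup of $\Diff$ with locally discrete orbits is virtually solvable. This
theorem is due to Rebelo and Reis for $n=2$ and to Rib\'on in general. We give a
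short proof, valid for every $n$, that needs no classification of solvable groups
or Lie algebras. For $n=2$ the group is solvable unless its projectivized linear
part is the icosahedral group, and this exception does occur.
\end{abstract}

\maketitle

\section{Introduction}

The topological criterion for integrability of Mattei and Moussu \cite{MM} rests
on the fact that, in one variable, a finitely generated group of germs with finite
orbits is finite. Rebelo and Reis \cite{RR1} asked what remains of this fact in two
variables. Their main result, Theorem~C of \cite{RR1}, asserts that a finitely
generated subgroup of $\Difftwo$ with locally discrete orbits is solvable.

That wording needs one correction. The binary icosahedral group in
${\rm SL}\,(2,\C)$ is finite, so its orbits are discrete, but it is not solvable.
In their later paper \cite{RR2} the conclusion reads ``virtually solvable'', and
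Rib\'on \cite{Ri} extended the result in this form to every dimension. The aim of
this note is to give a simpler proof. We write $\Diffone$ for the group of germs
tangent to the identity. The remaining definitions are in Section~2.

\vspace{0.2cm}

\noindent {\bf Theorem~A}. {\sl Let $G \subset \Diff$ be a group, finitely
generated or not, with locally discrete orbits. Then $G\cap\Diffone$ is solvable of
derived length at most $2n$, and $G$ has a solvable normal subgroup of finite
index.}

\vspace{0.2cm}

In dimension~$2$ we recover the original conclusion of \cite{RR1} in every case
where it is true.

\vspace{0.2cm}

\noindent {\bf Theorem~B}. {\sl Let $G \subset \Difftwo$ be a group with locally
discrete orbits. Then $G$ is solvable if and only if the subgroup of
${\rm PGL}\,(2,\C)$ induced by its derivatives at the origin is not isomorphic to
the alternating group $A_5$.}

\vspace{0.2cm}

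Let us compare the proof with the earlier ones. Like them, it starts from the idea
of Ghys \cite{Gh}, brought to the local setting in \cite{LR}, that iterated
commutators of maps close to the identity converge to the identity. When the orbits
are discrete, these commutators are eventually trivial. The hard step is to deduce
that a group tangent to the identity is then solvable. In \cite{RR1} and \cite{RR2}
this takes a long case analysis of abelian and solvable groups and of their
normalizers. The simplest proof known to us, and the closest to ours, is
Rib\'on's \cite{Ri}. He builds a long chain of solvable groups and finds two
consecutive terms with the same numerical invariants. He then constructs a common
solvable extension, using the Lie correspondence for pro-algebraic groups and the
classification of solvable Lie algebras of formal vector fields, both from
Martelo and Rib\'on \cite{MR}.

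We keep Rib\'on's pigeonhole idea (Proposition~\ref{selection}) but change the
property to which it is applied. Call {\it rank}\, of a group the dimension of the
span of its infinitesimal generators over a field of functions. Instead of
solvability, we propagate only the statement that {\it the second derived group
does not have full rank}. This property is detected by a finite-dimensional space
of invariant closed $1$-forms. Thus no solvable group has to be described or
extended. Moreover the bound $2n$, which takes care of the fact that
$G\cap\Diffone$ need not be finitely generated, comes out of the argument instead
of being quoted. The use of ranks and of linear actions over a field of first
integrals is borrowed from \cite{MR}, where it serves to bound the derived length
of groups already known to be solvable; see also \cite{ET}. Invariant closed forms
for groups of formal diffeomorphisms are studied in \cite{MS}.

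For the linear part of $G$ we use the minimal set argument of \cite{RR1}, with an
invariant cone in place of stable manifolds, and the commutator trick from
Frobenius's proof of Jordan's theorem, cf. \cite[\S 36]{CR}. Neither Kleinian
groups nor the Tits alternative are needed.

Besides the Campbell-Hausdorff formula and, for Theorem~B, the list of finite
subgroups of ${\rm PGL}\,(2,\C)$, we quote only the following textbook facts about
matrix groups over an algebraically closed field \cite{Bo}, \cite{CR}.
\begin{itemize}
\item The identity component of an algebraic group is irreducible, normal and of
finite index. The Zariski closure of a solvable group is solvable. If a group has
connected Zariski closure, so does its derived group.
\item (Lie-Kolchin) A connected solvable algebraic group is triangularizable.
\item (Burnside) An irreducible matrix group spans the full matrix algebra.
\end{itemize}

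Section~2 deals with iterated commutators. Section~3 treats groups tangent to the
identity and contains the new argument. Section~4 studies the linear part and
completes the proofs of both theorems.

\section{Pseudogroups and iterated commutators}

We write $[g,h]=ghg^{-1}h^{-1}$ and denote by $D^jG$ the derived series of $G$,
with $D^0G=G$. The derivative of $g$ at the origin is $D_0g$.

Let $V$ be an open neighborhood of $0\in\C^n$. By a {\it pseudogroup
representing}\, $G\subset\Diff$ we mean a collection of injective holomorphic maps
from open subsets of $V$ to $V$ which contains $\id_V$, is closed under composition
(on the natural domains), and contains a representative of each germ in $G$. The
usual example, and the one considered in \cite{RR1}, consists of the words in
chosen representatives of generators of $G$ and of their inverses. The
{\it orbit}\, $\calO(p)$ is the set of images of $p$ under the maps of the
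collection that are defined at $p$. Thus $q\in\calO(p)$ implies
$\calO(q)\subset\calO(p)$.

\begin{defi}
The group $G$ has {\it locally discrete orbits}\, if, for some pseudogroup
representing it, every $p\in V$ is an isolated point of $\calO(p)$.
\end{defi}

This property passes to subgroups. From now on $G$ has locally discrete orbits and
a pseudogroup as in the definition is fixed.

A set $S\subset G$ is called {\it symmetric}\, if $\id\in S=S^{-1}$, and $S^N$
denotes the set of products of $N$ elements of $S$. An integer $N\geq1$ and a
finite symmetric set $S_0$ determine a sequence of finite symmetric sets
\[
S_{k+1}=\{\,[g,h] \; ; \; g,h\in S_k^N\,\}\, .
\]
Here is the version of Ghys's convergence lemma that we need.

\begin{lemma}\label{ghys}
Put $L=4N$ and $\varepsilon=1/(20L^2)$. Suppose that, for some norm on $\C^n$, we
have $\|D_0g-I\|<\varepsilon$ for all $g\in S_0$. Then $S_k=\{\id\}$ for large $k$.
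Moreover $\|D_0g-I\|<1$ for every $k$ and every $g\in S_k$.
\end{lemma}

\begin{proof}
Say that $S_k$ is {\it $(\rho,\delta)$-small}\, if each $g\in S_k$ extends
holomorphically to the ball $\ball_\rho=\{|z|<\rho\}\subset V$ and satisfies there
$g(z)\in\calO(z)$ and $|g(z)-z|\leq\delta$. We claim that $S_{k+1}$ is then
$(\rho-5L^2\delta,\delta/2)$-small, provided $\rho>5L^2\delta$.

Write $g=\id+u_g$ for $g\in S_k$. By Cauchy's estimate, $u_g$ is Lipschitz with
constant $1/(4L^2)$ on $\ball_{\rho-4L^2\delta}$. An element of $S_{k+1}$ is a word
$w=g_L\cdots g_1$ in $S_k$ whose letters can be grouped in pairs $g,g^{-1}$. Let
$z\in\ball_{\rho-5L^2\delta}$. Its successive images under these letters belong to
$\calO(z)$ and stay within $L\delta$ of $z$. Hence
\[
\Big|\,w(z)-z-\sum_{i=1}^L u_{g_i}(z)\Big|\leq L\cdot\frac{L\delta}{4L^2}
=\frac{\delta}{4}\, .
\]
By analytic continuation $u_g(z)+u_{g^{-1}}(g(z))=0$, so that
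$|u_g(z)+u_{g^{-1}}(z)|\leq\delta/(4L^2)$. The sum above therefore has norm at most
$\delta/4$, and the claim follows.

For small $\rho$ the set $S_0$ is $(\rho,\varepsilon\rho)$-small. When the claim is
iterated, the total loss of radius is $10L^2\varepsilon\rho=\rho/2$. So every $S_k$
is $(\rho/2,2^{-k}\varepsilon\rho)$-small, and Cauchy's estimate gives
$\|D_0g-I\|\leq2\varepsilon<1$ on $S_k$. Suppose that every $S_k$ contains some
$g_k\neq\id$. By Baire's theorem, some $p\in\ball_{\rho/2}$ is fixed by no $g_k$.
The points $g_k(p)\in\calO(p)\setminus\{p\}$ converge to $p$, which is a
contradiction.
\end{proof}

The next proposition is an abstract form of the pigeonhole argument of \cite{Ri}.
It produces a subgroup $A$ which, as far as a given invariant can tell, is normal
with abelian quotient.

\begin{prop}\label{selection}
Let $H\subset G\cap\Diffone$ be a finitely generated group. Let $\calC$ be a
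non-empty collection of subgroups of $H$, closed under passing to subgroups, with
$H\notin\calC$. Let $d$ be a non-decreasing function from the subgroups of $H$ to
$\{0,\ldots,\ell\}$. Then there are a finite symmetric set $S\subset H$ and groups
$A\subset B\subset\langle S\rangle$ such that:
\begin{enumerate}
\item $\langle S\rangle\notin\calC$, $B\in\calC$ and $d(A)=d(B)$;
\item $[s,s']\in A$ and $sAs^{-1}\subset B$ for all $s,s'\in S$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $N=2\ell+3$ and let $S_0$ be a finite symmetric generating set of $H$. By
Lemma~\ref{ghys} there is a last $k$ with $\langle S_k\rangle\notin\calC$. Put
$S=S_k$ and
\[
A_i=\langle\,[g,h] \; ; \; g,h\in S^{2i+1}\,\rangle\, ,\qquad 0\leq i\leq\ell+1\, .
\]
These groups increase with $i$, and $A_{\ell+1}=\langle S_{k+1}\rangle\in\calC$.
Since $s[g,h]s^{-1}=[sgs^{-1},shs^{-1}]$, we have $sA_is^{-1}\subset A_{i+1}$ for
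$s\in S$. Two consecutive terms among the $\ell+2$ numbers $d(A_i)$ are equal, and
we let $A,B$ be the corresponding groups.
\end{proof}

\section{Closed forms and solvable subgroups of $\Diffone$}

In this section $G$ is contained in $\Diffone$, and we prove the first assertion of
Theorem~A.

\begin{prop}\label{tangent}
If $G\subset\Diffone$ has locally discrete orbits, then $D^{2n}G=\{\id\}$.
\end{prop}

\subsection{Infinitesimal generators}

Let $K$ be the field of formal sums $u=\sum_{k\geq k_0}u_k$, where $k_0\in\Z$ and
$u_k$ is a homogeneous rational function of degree $k$ in $z_1,\ldots,z_n$. The
{\it order}\, of $u$ is the least $k$ with $u_k\neq0$. The field $K$ is the
completion, with respect to the order, of the field of fractions of
$\C[[z_1,\ldots,z_n]]$. Vector fields and $1$-forms will have coefficients in $K$,
and their order is the least order of a coefficient.

A family $u(t)=\sum_{k\geq k_0}u_k(t)$ in $K$ is called {\it polynomial}\, if each
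$u_k(t)$ is a polynomial in $t$. Such families form a ring. Looking at one degree
at a time, we see that:
\begin{itemize}
\item[($*$)] if a polynomial family vanishes for infinitely many $t$, then it
vanishes for all $t$, and so does the coefficient of each power of $t$.
\end{itemize}

A germ $g\in\Diffone$ acts on power series by $u\mapsto u\circ g^{-1}$. This action
extends to a continuous automorphism of $K$, still denoted by $g$. The operator
$g-1$ raises the order. Hence the series $X_g=\log g$ converges, $X_g$ raises the
order, and $g^t=\exp(tX_g)$ for $t\in\Z$. The families $\exp(tX_g)u$ are
polynomial. By ($*$) we may take the coefficient of $t$ in
$g^t(uv)=g^t(u)\,g^t(v)$, which shows that $X_g$ is a derivation. Being continuous,
it is a vector field, of order at least $2$. Up to sign it is the classical
{\it infinitesimal generator}\, of $g$.

The induced action of $g$ on vector fields and on $1$-forms is $\exp(\Lie_{X_g})$,
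where $\Lie$ is the Lie derivative. It takes $X_h$ to $X_{ghg^{-1}}$. The
Campbell-Hausdorff formula reads
\begin{equation}\label{CH}
X_{gh}=X_g+X_h+\tfrac12[X_g,X_h]+\cdots\, ,
\end{equation}
where the dots are a convergent series of iterated brackets of $X_g$ and $X_h$ with
rational coefficients.

\begin{defi}
For a group $H\subset\Diffone$, let $E(H)$ be the $K$-vector space spanned by the
fields $X_h$, $h\in H$. The {\it rank}\, of $H$ is $\rk H=\dim_KE(H)$.
\end{defi}

The rank is at most $n$, and it is zero only for the trivial group.

\begin{lemma}\label{brackets}
For $g,h\in H$ we have $[X_g,X_h]\in E(D^1H)$. The space $E(H)$ is closed under
brackets, and $\{g\in\Diffone \; ; \; X_g\in E(H)\}$ is a group.
\end{lemma}

\begin{proof}
By (\ref{CH}), $X_{[g^t,h^t]}$ is a polynomial family whose coefficient of $t^2$ is
$[X_g,X_h]$. For $t\in\Z$ it satisfies the linear equations defining $E(D^1H)$, so
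($*$) gives the first assertion. The second follows by Leibniz's rule. The third
then follows from (\ref{CH}), because $E(H)$ is defined by linear equations and is
thus topologically closed.
\end{proof}

\subsection{Invariant closed forms}

Assume that $G$ is not trivial, and put
\[
E=E(G)\, ,\qquad r=\rk G\, ,\qquad
F=\{u\in K \; ; \; Xu=0 \text{ for all } X\in E\}\, .
\]
Then $F$ is a field, and $G$ fixes each of its elements. A subgroup $H\subset G$ is
called {\it full}\, if $E(H)=E$.

By a {\it form}\, we mean a $K$-linear map $\omega:E\to K$, that is, the
restriction of a $1$-form to $E$. Since $G$ preserves $E$, it acts $F$-linearly on
forms. The element $g^t$ acts by $\exp(t\Lie_{X_g})$, where
\[
(\Lie_X\omega)(Y)=X(\omega(Y))-\omega([X,Y])\, .
\]
By ($*$), $g$ fixes $\omega$ if and only if $\Lie_{X_g}\omega=0$. A form is
{\it closed}\, if the $K$-bilinear expression
\[
d\omega(X,Y)=X(\omega(Y))-Y(\omega(X))-\omega([X,Y])
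\]
vanishes on $E\times E$. In that case $(\Lie_X\omega)(Y)=Y(\omega(X))$. Therefore
{\it a closed form $\omega$ is fixed by $g$ if and only if $\omega(X_g)\in F$}.

For a subgroup $H\subset G$, let $\Omega(H)$ be the $F$-vector space of closed
forms fixed by $H$. Note that $g\,\Omega(H)=\Omega(gHg^{-1})$ for $g\in G$.

\begin{lemma}\label{forms}
Every $\omega\in\Omega(H)$ vanishes on $E(D^1H)$. If $H$ is full, then
$\dim_F\Omega(H)=r-\rk D^1H$.
\end{lemma}

\begin{proof}
Let $\omega\in\Omega(H)$ and $\mathfrak a=\{X\in E \; ; \; \omega(X)\in F\}$. Since
$\omega$ is closed, $\omega([X,Y])=0$ for $X,Y\in\mathfrak a$. So $\mathfrak a$ is
a Lie algebra whose brackets are annihilated by $\omega$, and it contains $X_h$ for
all $h\in H$. By (\ref{CH}), the map $h\mapsto\omega(X_h)$ is a homomorphism from
$H$ to $(F,+)$. It vanishes on $D^1H$, which proves the first assertion.

Let $H$ be full and put $m=r-\rk D^1H$. Among the fields $X_h$, $h\in H$, choose a
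basis $Y_1,\ldots,Y_r$ of $E$ such that $Y_{m+1},\ldots,Y_r$ is a basis of
$E(D^1H)$. Let $\omega_1,\ldots,\omega_r$ be the dual basis, and let $i\leq m$. The
functions $\omega_i(Y_j)$ are constant. By Lemma~\ref{brackets}, $\omega_i$
annihilates $[X_h,Y_j]$ for all $h\in H$. Hence $d\omega_i(Y_j,Y_k)=0$ and
$(\Lie_{X_h}\omega_i)(Y_j)=0$ for all $j,k$, so that $\omega_i\in\Omega(H)$.
Conversely, by the first assertion, any $\omega\in\Omega(H)$ equals
$\sum_{i\leq m}\omega(Y_i)\,\omega_i$, and these coefficients lie in $F$. Thus
$\omega_1,\ldots,\omega_m$ is a basis of $\Omega(H)$.
\end{proof}

\begin{lemma}\label{fixed}
Let $M\subset G$ be full, with $\Omega=\Omega(M)\neq0$. If a finitely generated
group $H\subset G$ preserves $\Omega$, then $D^1H$ fixes a non-zero element of
$\Omega$.
\end{lemma}

\begin{proof}
For $n=2$ this is immediate. If $\dim_F\Omega=1$, then $H$ acts by scalars. If
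$\dim_F\Omega=2$, then $r=2$ and $F=\C$, so $\Omega$ is a complex plane of
$1$-forms. Take a non-zero $\omega\in\Omega$ of maximal order. For $h\in H$ the
form $h\omega-\omega\in\Omega$ has larger order, so it is zero.

Now let $n$ be arbitrary. For a subgroup $J\subset H$, let $Z(J)$ be the Zariski
closure of the image of $J$ in ${\rm GL}\,(\Omega\otimes_F\overline F)$, where
$\overline F$ is an algebraic closure of $F$. We first check that $Z(J)$ is
connected. Let $g\in J$ and choose $k\geq1$ such that $g^k$ maps into the identity
component. In the basis found in Lemma~\ref{forms}, the matrix entries
$(g^t\omega_i)(Y_j)$ of $g^t$ are polynomial families. By ($*$), a polynomial
equation over $F$ satisfied by all powers of $g^k$ is satisfied by $g$. The same
holds over $\overline F$, as one sees by expanding the coefficients in an
$F$-basis. Hence $g$ also maps into the identity component.

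Suppose that the image of $H$ is not solvable. Apply Proposition~\ref{selection},
with $d(J)=\dim Z(J)$, to the collection $\calC$ of subgroups with solvable image.
By connectedness $Z(A)=Z(B)$. This group is solvable, is normalized by $S$, and
contains the images of the commutators $[s,s']$. It therefore contains the image of
$D^1\langle S\rangle$, which contradicts $\langle S\rangle\notin\calC$.

So $Z(H)$ is connected and solvable, hence triangularizable. Thus $D^1H$ fixes a
non-zero vector in $\Omega\otimes_F\overline F$. The equations for a fixed vector
are linear over $F$, so they also have a non-zero solution in $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tangent}]
It is enough to prove that $\rk D^2G<\rk G$ whenever $G$ is not trivial, since this
can then be applied to $D^2G$, $D^4G$, and so on.

Suppose instead that $D^2G$ is full. As $E$ has finite dimension, there is a
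finitely generated group $H\subset G$ such that $D^2H$ is full. Apply
Proposition~\ref{selection} with
\[
\calC=\{J\subset H \; ; \; D^2J \text{ is not full}\}\, ,\qquad
d(J)=\rk J+\rk D^1J+\rk D^2J\, ,
\]
and replace $H$ by the resulting group $\langle S\rangle$. Then $D^2H$ is full,
$D^2B$ is not, and $E(D^jA)=E(D^jB)$ for $j=0,1,2$.

We first show that $A$ is full. For $s\in S$ we have
$sE(A)=E(sAs^{-1})\subset E(B)=E(A)$. Together with Lemma~\ref{brackets}, this
shows that $\{h\in H \; ; \; X_h\in E(A)\}$ is a normal subgroup of $H$. It
contains the commutators of the generators, so it contains $D^1H$. Hence
$E(A)\supset E(D^1H)=E$.

Since $A$ is full and $D^2A$ is not, there is $j\in\{0,1\}$ such that $D^jA$ is
full and $D^{j+1}A$ is not. By Lemma~\ref{forms}, the spaces
$\Omega(D^jB)\subset\Omega(D^jA)$ have the same positive dimension. They are thus
one and the same space $\Omega$. For $s\in S$,
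\[
s\,\Omega=\Omega\big(s(D^jA)s^{-1}\big)\supset\Omega(D^jB)=\Omega\, .
\]
As $S$ is symmetric, $H$ preserves $\Omega$. Lemma~\ref{fixed} now provides a
non-zero form $\omega\in\Omega(D^1H)$. By Lemma~\ref{forms}, $\omega$ vanishes on
$E(D^2H)=E$. This contradiction proves the proposition.
\end{proof}

\section{Proofs of Theorems~A and~B}

We return to a group $G\subset\Diff$ with locally discrete orbits. Let
$\Gamma\subset{\rm GL}\,(n,\C)$ be the group of its derivatives at the origin. The
first step is to exclude expansion.

\begin{prop}\label{unimodular}
If the Zariski closure of $\Gamma$ is connected, then all eigenvalues of all
elements of $D^1\Gamma$ have modulus $1$.
\end{prop}

\begin{proof}
Suppose that this fails for $T=D_0\psi$, where $\psi\in D^1G$. Since $\det T=1$,
some eigenvalue has modulus greater than $1$. Write $\C^n=P\oplus Q$, where $P\neq0$
is the sum of the generalized eigenspaces of such eigenvalues and $Q$ is the sum of
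the others. We shall find a non-zero $\Gamma$-invariant subspace of $P$. This is
absurd: the determinant of $T$ on that subspace would have modulus greater than
$1$, although $T\in D^1\Gamma$.

Choose $\alpha>\beta>1$ and norms such that $|Tx|\geq\alpha|x|$ on $P$ and
$|Ty|\leq\beta|y|$ on $Q$. For $z=(x,y)$ put $|z|=\max(|x|,|y|)$. Consider the cone
$C=\{|y|\leq|x|\}$ and the compact set $C_\rho=C\cap\{|z|\leq\rho\}$. Take $\rho$
so small that $\psi$ and $\psi^{-1}$ are represented on $\{|z|\leq\rho\}$ by
mutually inverse maps of the pseudogroup. Since $\psi(z)=Tz+o(|z|)$, we may also
assume that, for some constant $\Lambda$,
\begin{equation}\label{cone}
\psi(z)\in C\quad\text{and}\quad\beta|z|\leq|\psi(z)|\leq\Lambda|z|
\qquad\text{for all } z\in C_\rho\, .
\end{equation}
Define the compact sets
\[
W=\{z \; ; \; \psi^{-m}(z)\in C_\rho \text{ for all } m\geq0\}\, ,\qquad
\Sigma=W\cap\{|z|\geq\rho/\Lambda\}\, .
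\]
We make three observations.

(i) Let $z_k\to0$ in $C_\rho\setminus\{0\}$, and let $w_k=\psi^{m_k}(z_k)$ be the
first iterate of $z_k$ with norm at least $\rho/\Lambda$. By (\ref{cone}) it
exists, all the iterates from $z_k$ to $w_k$ lie in $C_\rho$, and $m_k\to\infty$.
So every limit of a subsequence of $(w_k)$ lies in $\Sigma$. In particular $\Sigma$
is not empty.

(ii) Let $z_k\in W$ and $t_k>0$ satisfy $t_k\to0$ and $z_k/t_k\to v=(x,y)$. Then
$v\in P$. Indeed $T^{-m}v=\lim\psi^{-m}(z_k)/t_k$ lies in $C$, which gives
$|y|\leq(\beta/\alpha)^m|x|$ for every $m\geq0$.

(iii) Call a set invariant if it contains the orbit of each of its points. By
Zorn's lemma and the compactness of $\Sigma$, there is a minimal element $M$ among
the closed invariant subsets of $V$ that meet $\Sigma$. If $w\in M\cap\Sigma$, then
by minimality $M$ is the closure of $\calO(w)$ in $V$. As $w$ is isolated in
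$\calO(w)$, it is isolated in $M$.

Take $p\in M\cap\Sigma$. The points $\psi^{-m}(p)$ are non-zero, lie in $M\cap W$
and tend to $0$ by (\ref{cone}). Choose a subsequence $(p_k)$ of them such that
$p_k/|p_k|$ converges to a unit vector $v$. By (ii), $v\in P$.

\vspace{0.1cm}

\noindent {\it Claim}. $\Gamma v\subset P\cup Q$.

\noindent {\it Proof of the Claim}. Let $\gamma=D_0g$, with $g\in G$, satisfy
$\gamma v\notin Q$. Fix $m$ so large that $T^m\gamma v$ is in the interior of $C$.
For large $k$ the points $z_k=\psi^m g(p_k)$ lie in $M$. Moreover
$z_k/|p_k|\to T^m\gamma v$, so they eventually lie in $C_\rho\setminus\{0\}$. After
passing to a subsequence, the points $w_k\in M$ given by (i) converge to some
$w\in M\cap\Sigma$. By (iii), $w_k=w$ for large $k$, and therefore
$z_k=\psi^{-m_k}(w)\in W$. Now (ii) gives $T^m\gamma v\in P$, that is,
$\gamma v\in P$. The claim is proved.

\vspace{0.1cm}

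The Zariski closure of $\Gamma$ is irreducible and is covered by the two algebraic
sets $\{\gamma \; ; \; \gamma v\in P\}$ and $\{\gamma \; ; \; \gamma v\in Q\}$. The
second does not contain the identity. Hence $\Gamma v\subset P$, and the span of
$\Gamma v$ is the required subspace.
\end{proof}

To treat what remains, we use the following classical lemma on unitary matrices.

\begin{lemma}[Frobenius]\label{frobenius}
Let $a,b$ be unitary matrices with $\|a-I\|<1$ and $\|b-I\|<1$. If $[a,b]$ commutes
with $[a,ab]$, then $a$ commutes with $b$.
\end{lemma}

\begin{proof}
Let $c,u$ be unitary with $\|u-I\|<1$, and suppose that $c$ commutes with
$ucu^{-1}$. We claim that $c$ commutes with $u$. If $R$ is an eigenspace of $c$,
then $uR$ is an eigenspace of $ucu^{-1}$, so it is invariant under $c$. It is
therefore spanned by eigenvectors of $c$ of the form $uv$ with $v\in R$. Since
$|uv-v|<|v|$, such an eigenvector is not orthogonal to $v$, so it lies in $R$. Thus
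$uR=R$, and the claim follows.

Now $[a,ab]=a[a,b]a^{-1}$, so the claim shows that $a$ commutes with $[a,b]$.
Equivalently, $a$ commutes with $bab^{-1}$. By the claim again, $a$ commutes
with~$b$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The assertion on $G\cap\Diffone$ is Proposition~\ref{tangent}. Let $G^\circ$ consist
of the $g\in G$ such that $D_0g$ lies in the identity component of the Zariski
closure of $\Gamma$. It is a normal subgroup of finite index, and we show that it
is solvable. Replacing $G$ by $G^\circ$, we assume that $\Gamma$ has connected
Zariski closure. By Proposition~\ref{tangent}, we only have to prove that $\Gamma$
is solvable. Since $D^1\Gamma$ also has connected closure, it is enough to find a
solvable subgroup of finite index in $D^1\Gamma$.

Choose a decomposition $\C^n=V_1\oplus\cdots\oplus V_l$ in which $D^1\Gamma$ is
block triangular with irreducible diagonal blocks. By Proposition~\ref{unimodular},
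the group induced on $V_i$ has bounded traces. By Burnside's theorem it contains a
basis $(\gamma_j)$ of ${\rm End}\,(V_i)$. The linear coordinates
$\gamma\mapsto{\rm tr}\,(\gamma\gamma_j)$ are then bounded on this group. So it has
compact closure and preserves a Hermitian norm $|\cdot|_i$.

For $g\in D^1G$, let $\pi(g)$ be the block diagonal part of $D_0g$. The
homomorphism $\pi$ is unitary for each of the norms
$|(v_1,\ldots,v_l)|^2=\sum c_i|v_i|_i^2$ with weights $c_i>0$. The number
$\|\pi(g)-I\|$ does not depend on the weights and is at most $\|D_0g-I\|$. On the
other hand, suitable weights make the off-diagonal blocks of finitely many given
elements of $D^1\Gamma$ as small as we wish.

Let $\varepsilon$ be the constant of Lemma~\ref{ghys} for $N=2$, and put
\[
U=\{g\in D^1G \; ; \; \|\pi(g)-I\|<\varepsilon\}\, .
\]
Given $g,h\in U$, choose the weights so that Lemma~\ref{ghys} applies to
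$S_0=\{\id,g^{\pm1},h^{\pm1}\}$. Then all matrices in all the sets $\pi(S_k)$ are at
distance less than $1$ from $I$. By Lemma~\ref{frobenius}, if the elements of
$\pi(S_{k+1})$ commute, then so do those of $\pi(S_k)$. As $S_k=\{\id\}$ for large
$k$, the matrices $\pi(g)$ and $\pi(h)$ commute.

Hence $\pi(U)$ generates an abelian subgroup of $\pi(D^1G)$. Matrices in different
cosets of this subgroup are at distance at least $\varepsilon$, so it has finite
index by compactness of the unitary group. Finally, the kernel of the projection
$D^1\Gamma\to\pi(D^1G)$ is unitriangular, hence solvable. So $D^1\Gamma$ has a
solvable subgroup of finite index, as required.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $\Delta$ and $\Delta^\circ$ be the images of $G$ and $G^\circ$ in
${\rm PGL}\,(2,\C)$. The kernel of $G\to\Delta$ has its derived group tangent to
the identity, so it is solvable. Thus $G$ is solvable if and only if $\Delta$ is.

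The derivatives of the elements of $G^\circ$ form a solvable group with connected
Zariski closure. By the Lie-Kolchin theorem, $\Delta^\circ$ fixes a point of the
projective line. If $\Delta^\circ$ is not trivial, it has one or two common fixed
points. Then $\Delta$ preserves this set of points and is therefore solvable. If
$\Delta^\circ$ is trivial, then $\Delta$ is finite. It is then cyclic, dihedral, or
isomorphic to $A_4$, $S_4$ or $A_5$, and $A_5$ is the only one of these groups that
is not solvable.
\end{proof}

\end{document}
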